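\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Fully irreducibles from two Dehn twists]{Fully irreducible automorphisms from two Dehn twists:\\ logarithmic distance and fourth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Dehn twists of $F_k$ whose twistors are at distance at least $30\lceil\log_2k\rceil+160$ in the free factor complex generate a free group of rank $2$, in which every element not conjugate to a power of one of the twists is fully irreducible. The distance required until now was not explicit and was at least linear in $k$. For fourth or higher powers of the twists we show that distance $7$ is enough in every rank, and that $7$ cannot be lowered whatever powers are taken. We also show that fifth powers of a filling pair of twists produce atoroidal automorphisms.
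\end{abstract}

\maketitle

\section{Introduction}

An outer automorphism of the free group $F=F_k$ is \emph{fully irreducible} if none of its nonzero powers fixes the conjugacy class of a nontrivial proper free factor. It is \emph{atoroidal} if none of them fixes the conjugacy class of a nontrivial element. Fully irreducibles are the counterparts in $\Out(F_k)$ of pseudo-Anosov mapping classes. Thurston \cite{Th} obtained pseudo-Anosov classes as products of Dehn twists along two filling curves, and the constants in his construction, as in the ping pong version of Hamidi-Tehrani \cite{HT}, do not depend on the surface. In this paper we ask how much of this uniformity survives in $\Out(F_k)$.

Clay and Pettet \cite{CP1} treated twists along two $\ZZ$--splittings which \emph{fill}, meaning that the twists have no common invariant conjugacy class of a proper free factor or of a cyclic subgroup. They obtained atoroidal fully irreducibles after passing to powers which depend on the pair. G\"ultepe \cite{G} showed that no powers are needed for full irreducibility when the splittings project to points at distance at least $N(k)$ in the free factor complex $FF_k$. Her constant grows at least linearly in $k$, and it also involves hyperbolicity and quasigeodesic constants of $FF_k$. For freeness alone, Bering \cite{Be} gave a power depending only on $k$, for arbitrary linearly growing automorphisms, and Seo \cite{Seo} treated larger collections of twists with powers depending on crossing numbers.

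Throughout, $k\ge3$ and Dehn twists are nontrivial in $\Out(F_k)$. The generator $c$ of the edge group by which one twists is the \emph{twistor}. We write $\alpha(c)$ for the smallest free factor containing $c$, and $d$ for the distance in $FF_k$. The factor attached to a splitting in \cite{G} is at a distance from $\alpha(c)$ bounded independently of $k$, so this choice of projection affects only additive constants.

\begin{theorem}\label{main}
Let $D_1,D_2$ be Dehn twists of $F_k$ with twistors $c_1,c_2$. If
\[
d(\alpha(c_1),\alpha(c_2))\ \ge\ 30\lceil\log_2k\rceil+160,
\]
then
\begin{enumerate}
\item $\la D_1,D_2\ra\cong F_2$;
\item every element of $\la D_1,D_2\ra$ which is not conjugate in this group to a power of $D_1$ or $D_2$ is fully irreducible.
\end{enumerate}
\end{theorem}

At the price of a fourth power the dependence on the rank disappears, and we find the optimal distance.

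\begin{theorem}\label{four}
Let $D_1,D_2$ be Dehn twists of $F_k$ with twistors $c_1,c_2$. Suppose that $c_1$ and $c_2$ are not both elliptic in any free splitting, and that no vertex of $FF_k$ is fixed by both twists. Then conclusions (1) and (2) of Theorem~\ref{main} hold for $D_1^m,D_2^n$ whenever $|m|,|n|\ge4$.

The hypotheses are satisfied if $d(\alpha(c_1),\alpha(c_2))\ge7$. For every $k\ge3$ there are twists with $d(\alpha(c_1),\alpha(c_2))=6$ such that $\la D_1,D_2\ra$ contains no fully irreducible element.
\end{theorem}

We now describe the ingredients. Neither proof uses the hyperbolicity of $FF_k$ or the geometry of Outer space.

\medskip\noindent{\bf Twisting numbers:}
To a free splitting in which $c$ is hyperbolic we attach a number which a twist with twistor $c$ changes by exactly $1$. It is a variant of the relative twisting of Clay and Pettet \cite{CP2}, which is also the tool used in \cite{G}. An estimate with a bounded error is easy. For Theorem~\ref{main} the error must be less than one full twist, and we achieve this in Section~\ref{sec:fine}.

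\medskip\noindent{\bf Whitehead graphs and ping pong sets:}
We work in a basis minimizing a weighted sum of the lengths of $c_1$ and $c_2$. Whitehead's cut vertex argument \cite{Wh,St2} then shows that every free splitting has small twisting around one of the two twistors. This plays the role of Behrstock's inequality \cite{Bh}. As in the nesting argument of Masur and Minsky \cite{MM}, the ping pong sets then give a lower bound for distances in $FF_k$.

\medskip\noindent{\bf Lengths under a twist:}
Theorem~\ref{four} rests on an analog of the inequality for intersection numbers of twisted curves \cite{Iv}. Here $|g|$ is the cyclically reduced length in a basis and $\ell_T$ is translation length in a tree $T$. The \emph{turns} of $g$ are the edges of its Whitehead graph.

\begin{theorem}\label{length}
Let $D$ be the twist along a $\ZZ$--splitting $T$ whose edge group $\la c\ra$ is maximal cyclic. For every basis, every $g\in F$ and every $n\in\ZZ$,
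\[
|g|+|D^ng|\ \ge\ (|n|-2)\,\ell_T(g)\,|c| .
\]
If $\ell_T(g)>0$ and $|n|\ge4$, then one of $g$ and $D^ng$ takes every turn of $c$.
\end{theorem}

An asymptotic form of this inequality is due to Cohen and Lustig \cite{CL}, and forms with nonuniform error terms are used in \cite{CP1,Be}. Our proof counts arcs on a planar surface, in the spirit of Duncan and Howie \cite{DH}. Combined with the ping pong argument of \cite{HT,CP1}, the inequality gives the following.

\begin{theorem}\label{ato}
Let $D_1,D_2$ be the twists along $\ZZ$--splittings $T_1,T_2$ with maximal cyclic edge groups, and suppose that each twistor is hyperbolic in the other tree. Let $|m|,|n|\ge5$. Then $\la D_1^m,D_2^n\ra\cong F_2$. If $\phi$ in this group is not conjugate in it to a power of a generator, then the $\phi$--periodic conjugacy classes are exactly those elliptic in both trees. In particular, if $T_1$ and $T_2$ fill, then $\phi$ is atoroidal.
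\end{theorem}

\medskip\noindent{\bf What is not proved:}
The best possible statement would be Theorem~\ref{main} with distance $7$ in all ranks. We prove this only for words whose exponents have absolute value at least $4$. For unrestricted words, the optimal distance lies between $7$ and the bound in Theorem~\ref{main}. Example~\ref{ex:one} shows that a filling pair can require powers, so that $4$ and $5$ cannot be replaced by $1$ in the first part of Theorem~\ref{four} and in Theorem~\ref{ato}. We do not know the optimal exponents. Finally, for filling pairs whose twistors are elliptic in a common free splitting, we obtain uniform powers for freeness and atoroidality but not for full irreducibility.

\section{Preliminaries}

\subsection{Factors, splittings and folds}

A \emph{factor} is the conjugacy class of a nontrivial proper free factor of $F$. The factors are the vertices of the connected graph $FF_k$, with adjacency given by inclusion. A nontrivial element is \emph{simple} if it lies in a factor.

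A \emph{free splitting} is a minimal action of $F$ on a simplicial tree, without inversions, with trivial edge stabilizers and one orbit of edges. Its vertex groups are factors, so its vertices have infinite valence. Every factor is elliptic in some free splitting. Join two factors by an edge when they are elliptic in a common free splitting, and let $\rho$ be the resulting metric on factors.

\begin{lemma}\label{rho}
We have $\rho\le d\le3\rho$.
\end{lemma}

\begin{proof}
The first inequality is clear. Let $x,y$ be elliptic in one free splitting. If they lie in a common factor, then $d(x,y)\le2$. Otherwise $F=x*y$ for suitable representatives, and one of them, say $x$, has rank at least $2$. For a primitive $b\in x$ we have the path $x>\la b\ra<\la b\ra*y>y$.
\end{proof}

A \emph{marked graph} is a finite connected graph $\Gamma$ with fundamental group identified with $F$ and no vertex of valence one. Vertices of valence two are allowed. The others are \emph{branch vertices}, and they divide $\Gamma$ into \emph{natural edges}. There are at most $2k-2$ branch vertices and $3k-3$ natural edges, and all valences are at most $2k$. A partition of the directions at a vertex into two nonempty sets determines a \emph{blow-up}, in which a new edge separates the two sets.

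An edge $e$ of $\Gamma$ determines a free splitting $S_e$, and $\ell_{S_e}(g)$ is the number of times the immersed loop of $g$ crosses $e$. Every free splitting arises in this way. Let $\pi(\Gamma)$ be the set of factors elliptic in some $S_e$. Since $k\ge3$, the complement of two edges contains a loop. Hence
\begin{equation}\label{two}
\text{two edges of one marked graph give splittings with a common elliptic factor,}
\end{equation}
and $\pi(\Gamma)$ has $\rho$--diameter at most $2$. For simple $c$ put $\rho(c,\Gamma)=\min\{\rho(\alpha(c),y):y\in\pi(\Gamma)\}$.

Given a simple $c$ and a marked graph $\Gamma$, take the core of the cover of $\Gamma$ corresponding to $\alpha(c)$. At one of its vertices attach loops, labeled by immersed paths in $\Gamma$, which form a basis of a complementary free factor. Call the result $G_0$. By Stallings \cite{St1} the map $G_0\to\Gamma$ factors into folds of pairs of edges,
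\[
G_0\to G_1\to\dots\to G_L=\Gamma ,
\]
each a homotopy equivalence. Every vertex has two directions with different images in $\Gamma$, so each $G_t$ is a marked graph. The loop of $c$ misses an edge of $G_0$ and stays immersed throughout. We call this a \emph{fold sequence for $c$}. A fold changes only the splittings of the two edges being folded, and a loop avoiding these edges is elliptic in their splittings and in that of their common image. In particular $\pi(G_t)$ meets $\pi(G_{t+1})$. Thus $\rho(c,G_0)=0$ and $\rho(c,G_{t+1})\le\rho(c,G_t)+2$.

The next lemma is a logarithmic form of an estimate of Bestvina and Feighn \cite{BF}, proved by the familiar device of halving an intersection number.

\begin{lemma}\label{half}
Let $c$ be simple and let $y$ be a factor elliptic in a free splitting $S$. If $\rho(\alpha(c),y)\ge m\ge2$, then $\ell_S(c)\ge2^{m-2}$.
\end{lemma}

\begin{proof}
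We have $\ell_S(c)\ge1$ because $m\ge2$. Write $S=S_e$ for an edge of a marked graph, and follow $e$ backwards along a fold sequence for $c$. Whenever the current edge has two preimages, change to one which $c$ crosses at most half as often. Stop on reaching an edge missed by $c$. If this has not happened in $G_0$, change once more to an edge of $G_0$ missed by $c$. There are at most $\log_2\ell_S(c)+1$ changes, and at each of them the old and new splittings have a common elliptic factor. Hence $\rho(\alpha(c),y)\le\log_2\ell_S(c)+2$.
\end{proof}

\subsection{Dehn twists}

By the theorems of Shenitzer \cite{Sh} and Swarup \cite{Sw} on $\ZZ$--splittings of free groups, a Dehn twist $D$ has a representative $\Phi$ of one of the following forms, where $A$ is not cyclic and $1\ne c\in A$.
\begin{itemize}
\item $F=A*B$ with $B\neq1$, and $\Phi$ is the identity on $A$ and conjugation by $c$ on $B$.
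\item $F=A*\la t\ra$, and $\Phi$ is the identity on $A$ with $\Phi(t)=ct$.
\end{itemize}
The $\ZZ$--splitting is $A*_{\la c\ra}(\la c\ra*B)$ in the first case and an HNN extension of $A*\la t^{-1}ct\ra$ in the second. The twistor $c$ is simple. If $c=z^j$, then $z\in A$ and $D$ is the $j$th power of the twist with twistor $z$. So every twist is a power of one whose edge group is maximal cyclic.

Choose $u\in A$ not commuting with $c$ and put $\xi_0=u^{\infty}\in\partial F$. Put $\eta_0=b^\infty$ with $1\ne b\in B$ in the first case, and $\eta_0=tu^\infty$ in the second. Then
\begin{equation}\label{ends}
\Phi(c)=c,\qquad \Phi(\xi_0)=\xi_0,\qquad \Phi(\eta_0)=c\eta_0,\qquad \xi_0,\eta_0\notin\{c^{\pm\infty}\}.
\end{equation}
The proof of Theorem~\ref{main} uses only \eqref{ends} and the simplicity of $c$. It therefore applies to any two outer automorphisms with these properties.

\subsection{Whitehead graphs}

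Let $e$ be an oriented edge of a free splitting $S$. Under an equivariant map from a Cayley tree to $S$, linear on edges, the midpoint of $e$ has finite preimage. So every ray eventually stays on one side of $e$, and we say that its endpoint in $\partial F$ is \emph{ahead of} or \emph{behind} $e$. This partitions $\partial F$ into two nonempty clopen sets, independently of the choices. The edge $e$ separates $g^{-\infty}$ from $g^{+\infty}$ exactly when $g$ is hyperbolic in $S$ and $e$ is on its axis.

Fix a basis $X$, with rose $R$. A \emph{turn} is a pair of distinct directions at the vertex of $R$, that is, of letters in $X^{\pm1}$. The \emph{Whitehead graph} of $g$ has vertex set $X^{\pm1}$ and one edge for each time the immersed loop of $g$ takes a turn. We say that $S$ \emph{cuts} the turn $\{u,u'\}$ if some edge of $S$ separates the points of $\partial F$ beginning with $u$ from those beginning with $u'$. An element elliptic in $S$ takes no turn cut by $S$.

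A \emph{cut} is a partition $X^{\pm1}=\{v\}\sqcup U\sqcup U'$ with $U\neq\emptyset$ and $v^{-1}\in U'$. A turn \emph{crosses} the cut if it joins $U$ to $U'$, and $\kappa(g)$ denotes the number of times $g$ takes such a turn. Let $\Pi$ be the splitting given by the new edge in the blow-up of $R$ which separates $U$ from its complement. The next two lemmas are forms of Whitehead's arguments \cite{Wh,St2}.

\begin{lemma}\label{cut}
For every free splitting $S$ there is a cut such that $S$ cuts every turn crossing it.
\end{lemma}

We call this \emph{a cut of $S$}.

\begin{proof}
Color the points of $\partial F$ according to their side of one edge of $S$. Call an oriented edge of the Cayley tree \emph{pure} if all points of $\partial F$ beyond it have the same color. By compactness, only finitely many edges pointing away from $1$ are not pure. If there is one, take one farthest from $1$, let $w$ be its terminal vertex, and let $v$ be the direction at $w$ back along it. Otherwise let $w=1$ and let $v$ be a direction whose color occurs at least twice. In both cases the directions at $w$ other than $v$ are pure and both colors occur among them. Sorting them by color gives $U$ and $U'$.
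\end{proof}

\begin{lemma}\label{min}
Suppose that $X$ minimizes $\sum\lambda_i|g_i|$ among all bases, where $\lambda_i>0$. Then for every cut
\[
\sum\lambda_i\,\ell_\Pi(g_i)\le2\sum\lambda_i\,\kappa(g_i).
\]
\end{lemma}

\begin{proof}
Let $e(\cdot,\cdot)$ be the weighted number of turns joining two sets. Blow up $R$ so as to separate $U\cup\{v\}$ from $U'$. The petal of $v$ is no longer a loop, and collapsing it gives a new rose. The weighted length changes by $e(U\cup\{v\},U')-e(v,U\cup U')=e(U,U')-e(v,U)$, which is therefore nonnegative. The left side of the inequality is $e(U,U')+e(v,U)$ and the right side is $2e(U,U')$.
\end{proof}

\section{Twisting numbers}

Let $c$ be hyperbolic in a free splitting $S$. Orient its axis in the direction of translation and identify the vertices of the axis with $\ZZ$. A point $\xi\in\partial F\setminus\{c^{\pm\infty}\}$ is ahead of all edges of the axis before a certain vertex and behind all edges after it. We call this vertex the \emph{slot} $s_S(\xi)$. Every vertex of the axis is the slot of some point. Define
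\[
\tw_S(\xi,\eta)=\frac{s_S(\eta)-s_S(\xi)}{\ell_S(c)} .
\]
This is additive and antisymmetric, and $\tw_S(\xi,c\eta)=\tw_S(\xi,\eta)+1$. The \emph{overlap} $J_S(\xi,\eta)$ is the segment of the axis from $s_S(\xi)$ to $s_S(\eta)$ if $\tw_S(\xi,\eta)>0$, and is empty otherwise.

If $D$ is a twist with twistor $c$, then $\tw_{DS}(\Phi\xi,\Phi\eta)=\tw_S(\xi,\eta)$. So \eqref{ends} gives
\begin{equation}\label{shift}
\tw_{D^nS}(\xi_0,\eta_0)=\tw_S(\xi_0,\eta_0)-n .
\end{equation}
In particular $D$ has infinite order.

Given a basis, identify the vertices of the axis of $c$ in the Cayley tree with $\ZZ$ as well, and let $\pr(\xi)$ be the projection of $\xi$ to this axis. Suppose that $S$ cuts the turn which the axis takes at a vertex $w$. Then $c$ is hyperbolic in $S$, and its axis in $S$ has an edge such that
\begin{equation}\label{cutting}
\xi\text{ is behind it if }\pr(\xi)<w,\qquad \xi\text{ is ahead of it if }\pr(\xi)>w .
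\end{equation}
We call this a \emph{cutting edge at $w$}. Note that $\tw_S(\xi,\eta)>0$ if $\pr(\xi)<w<\pr(\eta)$.

\begin{lemma}\label{coarse}
Let $c$ be simple and let $x$ be a factor with $\rho(x,\alpha(c))\ge2$. If $x$ is elliptic in $S$ and in $S'$, then $|\tw_S(\xi,\eta)-\tw_{S'}(\xi,\eta)|<4$ for all $\xi,\eta$. Consequently, a factor $x$ fixed by a twist with twistor $c$ satisfies $\rho(x,\alpha(c))\le1$.
\end{lemma}

\begin{proof}
Let $Z$ consist of a basis of $x$ and the pairwise products of its elements. By Serre's lemma \cite{Ser}, $x$ is elliptic in any tree in which all elements of $Z$ are elliptic. Choose a basis of $F$ minimizing $|c|+\sum_{z\in Z}|z|$. For a cut of $S$ we have $\kappa(z)=0$ for all $z\in Z$. If also $\kappa(c)=0$, then $x$ and $\alpha(c)$ are elliptic in $\Pi$ by Lemma~\ref{min}, contrary to hypothesis. So $S$ cuts a turn of $c$.

Put $\Delta=(\pr(\eta)-\pr(\xi))/|c|$ and choose $j\in\ZZ$ with $1<\Delta+j\le2$. There is a cutting edge at a vertex strictly between $\pr(\xi)$ and $\pr(c^j\eta)$. Hence $\tw_S(\xi,\eta)>-j\ge\Delta-2$. Exchanging $\xi$ and $\eta$ gives $\tw_S(\xi,\eta)<\Delta+2$. The same holds for $S'$. The last assertion follows from \eqref{shift} with $S'=D^4S$.
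\end{proof}

\section{Controlling less than a full twist}\label{sec:fine}

In this section we construct families of free splittings inside which even a single twist cannot occur. Put
\[
q=\lceil\log_2k\rceil,\qquad r=5q+24,\qquad K=2^{4q+9},\qquad \theta=6k^2/K .
\]

\subsection{Transverse families}

Let $c$ be simple and let $R$ be a rose with $\rho(c,R)\ge r$. Fix a fold sequence for $c$ ending at $R$. Let $G$ be its first graph with $\rho(c,G)\ge4q+11$, and let $G^+$ be its first graph with $\rho(c,G^+)\ge4q+15$. Then
\begin{equation}\label{levels}
\begin{aligned}
4q+11\le\rho(\alpha(c),y)\le4q+14&\quad\text{for }y\in\pi(G),\\
4q+15\le\rho(\alpha(c),y)\le4q+18&\quad\text{for }y\in\pi(G^+).
\end{aligned}
\end{equation}
So $G^+$ comes after $G$, and $c$ crosses every edge of both graphs. Since $\pi(G)$ and $\pi(G^+)$ are disjoint, the image of any embedded loop of $G$ crosses every edge of $G^+$.

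Each valence two vertex of $G^+$ determines a turn of $c$ in $R$. Let $\calA(c,R)$ be the set of free splittings which cut at least one of these turns. We call such a set a \emph{transverse family for $c$}. The element $c$ is hyperbolic in all of its members.

\begin{lemma}\label{count}
If $S\notin\calA(c,R)$, then every cut of $S$ satisfies $2\kappa(c)<\ell_\Pi(c)$.
\end{lemma}

\begin{proof}
Let $b\ge1$ be the number of passages of $c$ through branch vertices of $G^+$. Only these passages can give turns crossing the cut, so $\kappa(c)\le b$.

Any $2k-2$ consecutive natural edges of the loop $c$ contain a closed subpath, and a shortest closed subpath is an embedded loop. So $c$ contains at least $\max\{1,\lfloor b/(2k-2)\rfloor\}\ge b/4k$ subpaths with disjoint interiors which are embedded loops of $G^+$. Let $u$ be one of them. It is primitive, and $\la u\ra\in\pi(G^+)$. By \eqref{two}, some $y\in\pi(R)$ is elliptic in $\Pi$. By \eqref{levels}, $\rho(\la u\ra,y)\ge r-(4q+18)=q+6$. Lemma~\ref{half} gives $\ell_\Pi(u)\ge2^{q+4}\ge16k$.

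Closing up the subpath adds just one turn. Hence at least $16k-1$ of its interior turns join $U$ to its complement. Therefore $\ell_\Pi(c)\ge(16k-1)b/4k>2b$.
\end{proof}

\subsection{Repeated segments}

Let $J$ be a segment, made of edges, in the axis of $c$ in a free splitting $S$. We call $J$ \emph{repeated} if there are $h_1,\dots,h_K\in F$ such that the segments $h_iJ$ have disjoint interiors and lie in one fundamental domain for $\la c\ra$ on the axis. Subsegments of $J$ are then repeated too, and $J$ has length at most $\ell_S(c)/K$.

\begin{proposition}\label{cover}
Let $S,S'$ belong to one transverse family for $c$, and suppose that $\tw_S(\xi,\eta)\le0$. Then $J_{S'}(\xi,\eta)$ is a union of at most $6k^2$ repeated segments. In particular $\tw_{S'}(\xi,\eta)\le\theta$.
\end{proposition}

\begin{proof}
Let $z,z'$ be valence two vertices of $G^+$ whose turns are cut by $S,S'$ respectively. Since the loop of $c$ stays immersed, we may identify its axes in the universal covers of $G$, $G^+$ and $R$.

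No vertex of the axis strictly between $\pr(\xi)$ and $\pr(\eta)$ maps to $z$, because $\tw_S(\xi,\eta)\le0$. Every closed subpath of $c$ in $G$ contains an embedded loop, so its image in $G^+$ meets $z$. Hence
\begin{equation}\label{embedded}
\text{the vertices $w$ of the axis with $\pr(\xi)<w<\pr(\eta)$ have distinct images in $G$.}
\end{equation}

Let $e'$ be an edge of $G^+$ at $z'$; it is not a loop. In each natural edge of $G$ which contains a preimage of $e'$, choose one such preimage. This gives a set $E$ of at most $3k-3$ edges whose complement is a forest. Collapse this forest to obtain a marked graph $\bar G$ with edge set $E$.

For each lift of $z'$, choose equivariantly an edge of $S'$ which cuts the corresponding turn of the Cayley tree, and choose equivariantly an endpoint of that edge. A lift $f$ of an edge of $E$ has exactly one endpoint over $z'$. Let $m(f)\in S'$ be the vertex chosen for that endpoint. When $f$ is on the axis of $c$, we call that endpoint a \emph{marked vertex}. The edge of $S'$ chosen for it is then a cutting edge.

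Marked vertices are never adjacent, so between two of them there is a vertex of the form $\pr(\zeta)$. By \eqref{cutting}, their cutting edges are distinct and occur in the same order along the axis in $S'$. So if $\dots,f_0,f_1,\dots$ are the edges of the axis in the universal cover of $\bar G$, then the segments $[m(f_j),m(f_{j+1})]$, some possibly degenerate, subdivide the axis in $S'$. We call them \emph{turn segments}.

Let $w_-$ be the last marked vertex with $w_-<\pr(\xi)$, and let $w_+$ be the first with $w_+>\pr(\eta)$. By \eqref{cutting}, every edge of $J_{S'}(\xi,\eta)$ comes after the cutting edge at $w_-$ and before the one at $w_+$. By \eqref{embedded}, at most $|E|+2\le3k-1$ marked vertices lie in $(w_-,w_+)$. So the overlap is covered by at most $3k$ turn segments. It remains to divide each of these into at most $2k$ repeated segments.

A turn segment comes from two edges at a vertex $Y$ of the universal cover of $\bar G$. Divide it at the projections of the points $m(f)$, where $f$ runs over the at most $2k$ edges at $Y$. Let $J$ be one of the resulting segments. It partitions the edges at $Y$ into two nonempty sets, according to the side of $J$ on which $m(f)$ lies. Blow up $\bar G$ along this partition, and let $\Sigma$ be the splitting given by the new edge. By \eqref{two}, some factor in $\pi(G)$ is elliptic in $\Sigma$. So $\ell_\Sigma(c)\ge K$ by \eqref{levels} and Lemma~\ref{half}. Thus, in one period, $c$ takes at least $K$ turns which are translates of turns at $Y$ from one set to the other. Each of the corresponding turn segments contains a translate of $J$. Hence $J$ is repeated.
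\end{proof}

The purpose of repeated segments is to let us compare two different families.

\begin{proposition}\label{chain}
Let $\calA,\calA'$ be transverse families for $c$. Suppose that $S_1,S_2\in\calA$ and $S_2,S_3\in\calA'$. If $D$ is a twist with twistor $c$, then $S_3\ne D^nS_1$ for all $n\ne0$.
\end{proposition}

\begin{proof}
Write $\tw_i$ for $\tw_{S_i}$. We will use repeatedly that, by Proposition~\ref{cover},
\begin{equation}\label{weak}
\tw_2(\zeta,\zeta')\le0\ \Longrightarrow\ \tw_3(\zeta,\zeta')\le\theta .
\end{equation}

\medskip\noindent{\bf Step 1:} \emph{If $J=J_{S_2}(\xi,\eta)$ is nonempty and repeated, then $\tw_3(\xi,\eta)\le6\theta$.}

Let $h_1,\dots,h_K$ be as in the definition, so that the axis of each $h_i^{-1}ch_i$ in $S_2$ contains $J$. Since valences are infinite, we may replace $\xi$ and $\eta$ by points lying beyond edges at the respective endpoints of $J$ which belong neither to these $K$ axes nor to the axis of $c$. By \eqref{weak} this changes $\tw_3(\xi,\eta)$ by at most $2\theta$. Let $t$ be the new value. Now the slots of $h_i\xi$ and $h_i\eta$ in $S_2$ are the endpoints of $h_iJ$.

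Let $a_i$ and $b_i$ be the fixed points of $h_i^{-1}ch_i$ behind and ahead of $J$. Either they are $c^{-\infty}$ and $c^{+\infty}$, or neither is fixed by $c$. In the second case $\tw_2(\xi,a_i)\le0$ and $\tw_2(b_i,\eta)\le0$, so \eqref{weak} applies to both pairs. In either case, at least $(t-2\theta)\ell_{S_3}(c)$ edges of $S_3$ separate $\{\xi,a_i\}$ from $\{\eta,b_i\}$. The element $h_i$ takes these to edges of the axis of $c$ separating $h_i\xi$ from $h_i\eta$. Hence
\[
|\tw_3(h_i\xi,h_i\eta)|\ge t-2\theta .
\]

List the points $h_i\xi,h_i\eta$ as $\zeta_1,\dots,\zeta_{2K}$, following the segments $h_iJ$ in order along the axis in $S_2$, and put $\zeta_{2K+1}=c\zeta_1$. The numbers $\tw_3(\zeta_j,\zeta_{j+1})$ have sum $1$, and each is at least $-\theta$ by \eqref{weak}. If $t>3\theta$, then $K$ of them are at least $t-2\theta$, so $K(t-2\theta)-K\theta\le1$. In all cases $t\le3\theta+1/K\le4\theta$, which proves the claim.

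\medskip\noindent{\bf Step 2:} \emph{If $\tw_1(\xi,\eta)\le0$, then $\tw_3(\xi,\eta)<1/2$.}

If $J_{S_2}(\xi,\eta)$ is empty, use \eqref{weak}. Otherwise Proposition~\ref{cover} divides it into at most $6k^2$ repeated segments. Choose points of $\partial F$ whose slots are the division points, apply Step 1, and add. This gives $\tw_3(\xi,\eta)\le36k^2\theta=216k^4/K<1/2$. By symmetry the statement also holds with $S_1$ and $S_3$ exchanged.

\medskip\noindent{\bf Step 3.}
Suppose that $S_3=D^nS_1$ with $n\ne0$. By \eqref{shift}, after exchanging $S_1$ and $S_3$ if necessary, there are $\xi,\eta$ with $\tw_3(\xi,\eta)\ge\tw_1(\xi,\eta)+1$. Multiplying $\eta$ by a power of $c$, we may assume that $-1/2\le\tw_1(\xi,\eta)<1/2$. If this number is at most $0$, we contradict Step 2. If it is positive, then $\tw_3(c^{-1}\eta,\xi)<0$ and $\tw_1(c^{-1}\eta,\xi)>1/2$, which again contradicts Step 2.
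\end{proof}

\section{Constructing fully irreducibles}\label{sec:main}

In this section we prove Theorem~\ref{main}. We first give two sources of transverse families.

\begin{lemma}\label{relative}
Let $c$ be simple and let $x$ be a factor with $\rho(x,\alpha(c))\ge r+3$. Then one transverse family for $c$ contains all free splittings in which $x$ is elliptic.
\end{lemma}

\begin{proof}
Let $a\in x$ be primitive. Among bases with $|a|=1$, choose one minimizing $|c|$, and let $R$ be its rose. This basis minimizes $|a|+\lambda|c|$ for small $\lambda>0$. Since $\la a\ra\in\pi(R)$, we have $\rho(c,R)\ge r$. If $x$ is elliptic in $S$, then a cut of $S$ has $\kappa(a)=0$. Lemma~\ref{min} gives $\ell_\Pi(c)\le2\kappa(c)$, so $S\in\calA(c,R)$ by Lemma~\ref{count}.
\end{proof}

For the second we use Whitehead's theorem \cite{Wh}, see also \cite[Section I.4]{LS}: if the total length of a finite list of conjugacy classes is not minimal among all bases, then it is reduced by one of the finitely many Whitehead automorphisms, and such a reducing automorphism fixes a basis element.

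\begin{lemma}\label{behrstock}
Let $c_1,c_2$ be simple, with $\rho(\alpha(c_1),\alpha(c_2))\ge2r+5$. Then there are transverse families $\calA_1$ for $c_1$ and $\calA_2$ for $c_2$ such that every free splitting lies in $\calA_1\cup\calA_2$.
\end{lemma}

\begin{proof}
Call a basis \emph{$\lambda$--minimal} if it minimizes $|c_1|+\lambda|c_2|$. Start with a basis minimizing $|c_1|$ and, subject to this, $|c_2|$. It is $\lambda$--minimal for small $\lambda>0$.

Suppose that the current basis is $\lambda$--minimal for some $\lambda>0$ but not for all large $\lambda$, and let $\lambda^*$ be the largest value for which it is. By Whitehead's theorem, some Whitehead automorphism reduces $|c_1|+\lambda|c_2|$ for rational $\lambda>\lambda^*$ arbitrarily close to $\lambda^*$. The resulting basis is $\lambda^*$--minimal, has smaller $|c_2|$, and shares an element with the old one. Repeating this, we end at a basis minimizing $|c_2|$.

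If a rose $R$ minimizes $|c_i|$, then $\rho(c_i,R)\le1$. Indeed, take a cut of a splitting in which $c_i$ is elliptic. By Lemma~\ref{min}, $c_i$ is elliptic in $\Pi$, and \eqref{two} applies. So $\rho(c_1,R)$ is at most $1$ for the first rose of our sequence and at least $2r+2$ for the last. It changes by at most $2$ at each step. Take the first $R$ with $\rho(c_1,R)\ge r$. All of $\pi(R)$ is within $r+3$ of $\alpha(c_1)$, so $\rho(c_2,R)\ge r$ too.

Put $\calA_i=\calA(c_i,R)$. If $S$ were in neither family, a cut of $S$ would satisfy $2\kappa(c_i)<\ell_\Pi(c_i)$ for both $i$ by Lemma~\ref{count}. This contradicts Lemma~\ref{min}.
\end{proof}

We fix notation for words, which will also be used in Section~\ref{sec:powers}. A reduced word in $D_1,D_2$ which is not conjugate to a power of a generator is conjugate to one of the form
\begin{equation}\label{word}
\phi=E_{2p}\cdots E_1,\qquad E_j=D_{i(j)}^{n_j},\quad n_j\ne0,\quad p\ge1,
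\end{equation}
where $i(j)$ alternates between $1$ and $2$. Extend $E_j$ and $i(j)$ periodically to all $j\in\ZZ$. For a splitting, a factor or a conjugacy class $Y$, define $Y_j$ for $j\in\ZZ$ by $Y_0=Y$ and $Y_j=E_jY_{j-1}$. Thus $(\phi Y)_j=Y_{j+2p}$. Since the twists have infinite order, conclusions (1) and (2) follow once every $\phi$ as in \eqref{word} is shown to have no periodic factor.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{rho}, $\rho(\alpha(c_1),\alpha(c_2))\ge10q+53=2r+5$. Let $\calA_1,\calA_2$ be given by Lemma~\ref{behrstock}.

Let $S$ be a free splitting. By Proposition~\ref{chain}, $S_{j-1}$ and $S_j$ are not both in $\calA_{i(j)}$. So $S_{j-1}\in\calA_{i(j)}$ implies $S_j\in\calA_{i(j+1)}$. Define
\[
\nu(S)=\inf\{j:S_{j-1}\in\calA_{i(j)}\}\in\ZZ\cup\{\pm\infty\}.
\]
Then $\nu(\phi S)=\nu(S)-2p$, and
\begin{equation}\label{sides}
S_{j-1}\in\calA_{i(j)}\ \text{ for }j\ge\nu(S),\qquad S_j\in\calA_{i(j)}\ \text{ for }j\le\nu(S)-2 .
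\end{equation}

We claim that $\nu(S')\le\nu(S)+2$ whenever $S$ and $S'$ have a common elliptic factor $x$. Otherwise there is an integer $j$ with $\nu(S)\le j\le\nu(S')-3$. One of $\alpha(c_1),\alpha(c_2)$ is at $\rho$--distance at least $r+3$ from $x_j$. Since $E_j$ fixes $\alpha(c_{i(j)})$, there is $m\in\{j,j+1\}$ with $\rho(x_{m-1},\alpha(c_{i(m)}))\ge r+3$. By Lemma~\ref{relative}, $S_{m-1}$ and $S'_{m-1}$ lie in one transverse family for $c_{i(m)}$. By \eqref{sides}, $S'_m$ and $S_{m-1}$ lie in $\calA_{i(m)}$. Since $S'_{m-1}=E_m^{-1}S'_m$, this contradicts Proposition~\ref{chain} and proves the claim.

If $c_{i(1)}$ is elliptic in $S$, then neither $S_0$ nor $S_1$ lies in $\calA_{i(1)}$, so $\nu(S)=2$. Adjacent factors are elliptic in a common free splitting and $FF_k$ is connected. Hence the claim shows that $\nu$ is finite everywhere.

Finally, let $x$ be a factor elliptic in $S$, and let $m\ge1$. A path of length $L$ from $x$ to $\phi^mx$ gives a chain of $L+2$ splittings from $S$ to $\phi^mS$ in which consecutive terms have a common elliptic factor. So $2pm\le2(L+1)$, that is,
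\[
d(x,\phi^mx)\ge pm-1 .
\]
Thus $\phi$ has no periodic factor.
\end{proof}

\section{Lower bound on lengths under a twist}

\begin{proof}[Proof of Theorem~\ref{length}]
We may assume that $l=\ell_T(g)>0$ and $|n|\ge3$. To each oriented edge $e$ of $T$ assign a generator $c_e$ of its stabilizer, with $c_{he}=hc_eh^{-1}$ and $c_{\bar e}=c_e^{-1}$, and with $c_e=c$ for the edge defining the twist. Fix a vertex $v$. If $e_1,\dots,e_s$ is a path from $v$ to $hv$, send $h$ to $c_{e_1}^n\cdots c_{e_s}^nh$. This is a homomorphism which changes by a conjugation when $v$ changes, and by inspection on generators it represents $D^n$.

Take $v$ on the axis of $g$ and let $e_1,e_2,\dots$ be the edges of the axis following $v$. Put $\gamma_i=c_{e_i}$, so that $\gamma_{l+1}=g\gamma_1g^{-1}$. Then $D^ng$ is conjugate to $\gamma_1^n\cdots\gamma_l^ng$.

\medskip\noindent{\bf Step 1:} \emph{The elements $g,\gamma_1,\dots,\gamma_l$ are a free basis of the group $H$ which they generate.}

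The abstract free group on these symbols is the fundamental group of a circle of groups with $l$ edges, edge groups $\la\gamma_i\ra$ and vertex groups $\la\gamma_i\ra*\la\gamma_{i+1}\ra$. Its Bass--Serre tree maps equivariantly to $T$. Since $\la c\ra$ is malnormal and $e_i\ne e_{i+1}$, the elements $\gamma_i,\gamma_{i+1}$ do not commute in $F$. So they freely generate a subgroup $V_i$. The stabilizers of $e_i$ and $e_{i+1}$ in $V_i$ are $\la\gamma_i\ra$ and $\la\gamma_{i+1}\ra$. These are not conjugate in $V_i$, so the two edges lie in different $V_i$--orbits. The map of trees is therefore locally injective, hence injective. The homomorphism is injective on edge groups, so it is injective.

\medskip\noindent{\bf Step 2:} \emph{Arcs on a planar surface.}

Let $\Sigma$ be a sphere with $l+2$ holes. Its $l$ \emph{inner} boundary circles represent the $\gamma_i^n$, and its two \emph{outer} boundary circles represent $g$ and $\gamma_1^n\cdots\gamma_l^ng$. Attach the $i$th inner circle to a new circle $C_i$ by an $|n|$--fold covering. The resulting complex $Y$ has fundamental group $H$. Choose a map $f$ from $Y$ to the rose $R$ which induces the inclusion $H\le F$, immerses the $C_i$ and the outer circles, and is transverse on $\Sigma$ to the midpoints of the petals.

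Consider the arcs among the components of the preimage of these midpoints in $\Sigma$. None is parallel into $\partial\Sigma$, since a nontrivial immersed path in $R$ is not null-homotopic relative to its endpoints. Call an arc \emph{inner} if both its ends are on inner circles, and \emph{mixed} if exactly one is.

Form a graph whose vertices are the $l|c|$ points of $\bigcup C_i$ mapping to midpoints, and whose edges are the inner arcs. We claim that it is a forest. The universal cover of $Y$ is a tree of spaces, made of lifts of $\Sigma$ and of the $C_i$. Lift a reduced path of our graph to it. Each arc joins two different boundary lines of a lift of $\Sigma$, because it is essential. Consecutive arcs lie in different lifts of $\Sigma$, because their ends are different points of an inner circle over the same point of $C_i$. So the lifted path is not closed. A cycle in the graph would thus be essential in $Y$ and be mapped by $f$ to a point. This is impossible because $f$ is $\pi_1$--injective.

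Hence there are fewer than $l|c|$ inner arcs. The inner circles carry $|n|\,l|c|$ ends of arcs, so
\begin{equation}\label{mixed}
\text{there are more than }(|n|-2)\,l|c|\text{ mixed arcs.}
\end{equation}
The outer circles carry $|g|+|D^ng|$ ends of arcs, and the inequality follows.

\medskip\noindent{\bf Step 3:} \emph{Turns.}

Choose one mixed arc from each parallelism class, say $b$ arcs in all, and cut $\Sigma$ along them. The result has Euler characteristic $b-l$. The boundary of a disk component alternates between inner and outer circles, so it contains an even number of arc sides. This number is at least $4$, since the arcs are not parallel and $\Sigma$ is not an annulus. There are $2b$ arc sides, so $b-l\le b/2$ and $b\le2l$.

If $|n|\ge4$, then by \eqref{mixed} some parallelism class contains more than $|c|$ mixed arcs. Its extreme arcs bound a rectangle. The other two sides of the rectangle map to immersed paths in $R$ which are homotopic relative to their endpoints, and hence equal. The side on the inner circle takes at least $|c|$ consecutive turns of $c$. So the outer circle containing the opposite side takes all turns of $c$.
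\end{proof}

\section{Small powers and atoroidal automorphisms}\label{sec:powers}

\begin{proof}[Proof of Theorem~\ref{four}]
If $d(\alpha(c_1),\alpha(c_2))\ge7$, then $\rho(\alpha(c_1),\alpha(c_2))\ge3$ by Lemma~\ref{rho}, and both hypotheses follow from the definition of $\rho$ and Lemma~\ref{coarse}. The twists at distance $6$ are constructed in Example~\ref{ex:six}. We prove the first assertion.

Write $D_i$ as a power of the twist along a splitting $T_i$ with maximal cyclic edge group. A factor elliptic in $T_i$ is fixed by $D_i$, so no factor is elliptic in both trees. Choose a basis minimizing $|c_1|+|c_2|$. By Lemma~\ref{min} and the first hypothesis, every cut is crossed by a turn of $c_1$ or of $c_2$. Call a factor \emph{$i$--full} if each turn of $c_i$ is taken by one of its elements. This property passes to larger factors. We have three further facts.
\begin{itemize}
\item[(a)] No factor is both $1$--full and $2$--full. Indeed, its elements do not cross a cut of a splitting in which it is elliptic.
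\item[(b)] If $x$ is elliptic in $T_i$, then it is not $(3-i)$--full. Indeed, by Lemma~\ref{coarse}, $x$ and $c_i$ are elliptic in a common free splitting. A cut of this splitting is crossed by a turn of $c_{3-i}$ and by no element of $x$.
\item[(c)] If $x$ is not elliptic in $T_i$ and $|n|\ge4$, then $x$ or $D_i^nx$ is $i$--full. Indeed, $x$ contains an element hyperbolic in $T_i$, and Theorem~\ref{length} applies.
\end{itemize}

Let $\phi$ be as in \eqref{word}, with all $|n_j|\ge4$. For a factor $x$ put
\[
I^+(x)=\{j:x_j\text{ is $i(j)$--full}\},\qquad I^-(x)=\{j:x_j\text{ is $i(j+1)$--full}\}.
\]
These sets are disjoint by (a). If $j\in I^+(x)$, then $x_j$ is neither $i(j+1)$--full nor elliptic in $T_{i(j+1)}$, by (a) and (b). So $j+1\in I^+(x)$ by (c). In the same way, $j\in I^-(x)$ implies $j-1\in I^-(x)$.

If $j-1\notin I^-(x)$ and $j\notin I^+(x)$, then (c) shows that $x_{j-1}=x_j$ is elliptic in $T_{i(j)}$. As no factor is elliptic in both trees, any three consecutive integers include an element of $I^+(x)\cup I^-(x)$. So if $\nu(x)=\sup I^-(x)$, every integer $j\ge\nu(x)+3$ lies in $I^+(x)$.

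For $x<y$ we have $I^\pm(x)\subset I^\pm(y)$, and therefore $\nu(x)\le\nu(y)\le\nu(x)+2$. Since $\nu(\alpha(c_{i(1)}))=0$ and $FF_k$ is connected, $\nu$ is finite everywhere. But $\nu(\phi x)=\nu(x)-2p$, so $\phi$ has no periodic factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ato}]
Write $\ell_i=\ell_{T_i}$. As $N\to\infty$ we have $|D_2^Ng|/N\to\ell_2(g)|c_2|$. The lower bound is Theorem~\ref{length}, and the upper bound follows from the formula $\gamma_1^N\cdots\gamma_l^Ng$ in its proof. Apply Theorem~\ref{length} to $D_1$ in the basis $D_2^{-N}(X)$, divide by $N|c_2|$, and let $N\to\infty$. For $|n|\ge5$ we get
\[
\ell_2(g)+\ell_2(D_1^ng)\ \ge\ (|n|-2)\,\ell_1(g)\,\ell_2(c_1)\ \ge\ 3\,\ell_1(g).
\]
The same holds with the indices exchanged.

Let $\phi$ be as in \eqref{word}, with all $|n_j|\ge5$, and let $g$ be a $\phi$--periodic conjugacy class. A twist preserves translation lengths in its own tree, so we may put $a_j=\ell_{i(j)}(g_{j-1})=\ell_{i(j)}(g_j)$. This sequence is periodic and satisfies $a_{j-1}+a_{j+1}\ge3a_j$. Its maximum is therefore $0$, and $g$ is elliptic in both trees.

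Conversely, a class elliptic in both trees is fixed by both twists. The class of $c_1$ is not elliptic in $T_2$, so $\phi\ne1$ and the group is free. If the trees fill, no nontrivial class is elliptic in both.
\end{proof}

\section{Examples}

\begin{example}[Distance $6$ is not enough]\label{ex:six}
Let $F=\la x_1,\dots,x_{k-1},a\ra$, and put
\[
B=\la x_1,\dots,x_{k-1}\ra,\qquad B'=\la x_1a^2,\ x_2a^4,\ \dots,\ x_{k-1}a^{2(k-1)}\ra .
\]
Both are complementary to $\la a\ra$. Let $c$ and $c'$ be the products of the squares of the displayed generators, so that $\alpha(c)=B$ and $\alpha(c')=B'$. Let $D_1$ be the twist which fixes $B$ and conjugates $a$ by $c$. Let $\psi$ be the twist which fixes $B'$ and conjugates $a$ by $c'$. Put $D_2=\psi^8D_1\psi^{-8}$. Both $D_1$ and $D_2$ fix the factor $\la a\ra$, so $\la D_1,D_2\ra$ has no fully irreducible element. By Lemmas~\ref{rho} and~\ref{coarse}, $d(B,\psi^8B)\le6$. We show that equality holds.

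First, $\rho(\la b\ra,B')\ge2$ for every primitive $b\in B$. Otherwise $b$ is conjugate into $B'$ or generates a complement of $B'$. The first is impossible, because the edges labeled by the $x_i$ form a tree in the Stallings graph of $B'$. The second is impossible, because the surjection $F\to\ZZ$ which kills $B'$ takes even values on $B$.

Along a geodesic of $FF_k$ the directions of the inclusions alternate, so a geodesic between two factors of rank $k-1$ has even length. Suppose that $d(B,\psi^8B)\le4$. Then some factor $y$ contains conjugates of $b_1$ and $\psi^8(b_2)$, for primitive elements $b_1,b_2\in B$. Let $S_0$ and $S$ be free splittings in which $B$ and $y$ are elliptic, respectively. By Lemma~\ref{coarse}, the twisting numbers around $c'$ of both $S$ and $\psi^{-8}S$ differ from that of $S_0$ by less than $4$. This contradicts \eqref{shift}.
\end{example}

\begin{example}[A filling pair which needs powers]\label{ex:one}
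Let $F=\la x,y,z\ra$ and $c_1=yx^{-1}$. Let $D_1$ be the twist which fixes $\la c_1,z\ra$ and sends $x$ to $c_1x=y$. The vertex group of its splitting is $V_1=\la yx^{-1},x^{-1}y,z\ra$. Let $\psi$ be the automorphism
\[
x\mapsto x,\qquad y\mapsto zyz^{-1},\qquad z\mapsto zx^2,
\]
and put $D_2=\psi D_1\psi^{-1}$. Its twistor is $c_2=zyz^{-1}x^{-1}$, and its vertex group is $V_2=\psi(V_1)$. Since $D_2(x)=zyz^{-1}$, the automorphism $D_2^{-1}D_1$ fixes the conjugacy class of $x$. So it is neither fully irreducible nor atoroidal.

The union of the Whitehead graphs of $c_1$ and $c_2$ is the hexagon $x,y,z^{-1},y^{-1},x^{-1},z$, which crosses every cut. By Lemma~\ref{cut}, the twistors are not both elliptic in any free splitting.

The Stallings graph of $V_2$ has vertices $0,1,2,2',3,4$, with base vertex $3$, and edges
\[
y\colon\ 0\to1,\ 1\to2;\qquad x\colon\ 1\to2',\ 2'\to3,\ 3\to4;\qquad z\colon\ 3\to1,\ 4\to2,\ 2'\to0 .
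\]
The edges labeled $x$ and $y$ form a tree, and each of them raises the number of the vertex by one. So every immersed loop in this graph uses $z$. In a cyclically reduced word conjugate into $V_1$, the subword between two consecutive letters $z^{\pm1}$ has total exponent zero. Each vertex above meets just one $z$--edge, so such a subword would have to join $2$ and $2'$. The $z$--edges at these vertices lead to $4$ and $0$, where no such subword can begin. Hence no nontrivial element is elliptic in both trees.

Clay and Pettet \cite[Section 2]{CP1} show that two splittings fill if they have no common nontrivial elliptic element and no proper free factor contains conjugates of both twistors. So this pair fills, and it satisfies the hypotheses on the twists in Theorems~\ref{four} and~\ref{ato}.
\end{example}

\end{document}
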